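\documentclass{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diss}{\operatorname{Diss}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Energy solutions of a droplet model]{Comparison, generic uniqueness and branching for energy solutions of a droplet model}
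\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study energy solutions of a rate-independent droplet model without assuming that the Dirichlet forcing is monotone. We prove that any two solutions with strictly ordered forcings stay ordered. It follows that, for all but countably many members of a strictly increasing family of forcings, the solution is unique up to its values at jumps and the minimizing movements scheme converges. For piecewise monotone forcing we classify all energy solutions. Finally, we show that under a smooth oscillating forcing solutions can branch without any jump, and need not be limits of minimizing movements.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns uniqueness for a quasistatic model of a droplet with contact angle hysteresis. The droplet is the graph of a non-negative function $u$ on an open set $U\subset\R^d$, and it wets the set $\Omega(u)=\{u>0\}$. Its energy is
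\[
\cJ[u]=\cD[u]+|\Omega(u)|,\qquad \cD[u]=\int_U|\nabla u|^2,
\]
and changing the wet set from $A$ to $B$ costs
\[
\Diss[A,B]=\mu_+|B\setminus A|+\mu_-|A\setminus B|,\qquad \mu_+>0,\quad 0<\mu_-<1.
\]
The motion is driven by prescribing $u(t)=F(t)$ on $\partial U$. Formally, the slope $|\nabla u|$ at the contact line stays between $\sigma_-=\sqrt{1-\mu_-}$ and $\sigma_+=\sqrt{1+\mu_+}$. The line advances only where the slope is $\sigma_+$ and recedes only where it is $\sigma_-$.

Collins and Feldman \cite{CF} classified the minimizing movements solutions when $F$ is piecewise strictly monotone in time. They found that two such solutions can separate only if a jump occurs at a time when the forcing turns around. They left open the case of general forcing and, even for monotone forcing, the classification of the larger class of energy solutions. We treat both problems.

\subsection{Details of the model}

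For a set $A\subset U$ of finite measure and a boundary datum $f$, put
\[
\cE[A,v]=\cJ[v]+\Diss[A,\Omega(v)],\qquad
\cM[A,f]=\operatorname{argmin}\{\cE[A,v]: v\in H^1(U),\ v|_{\partial U}=f\}.
\]
A profile written in place of $A$ stands for its wet set. A profile $u$ with trace $f$ is \emph{stable} if $u\in\cM[u,f]$. It is \emph{strictly stable} if $\cM[u,f]=\{u\}$, so that no jump away from $u$ is energetically allowed. Our standing hypotheses on $U$ and $F$ are those of \cite{CF}, recalled in Assumption \ref{a.main}.

\begin{definition}
A measurable map $u:[0,T]\to H^1(U)$ is an \emph{energy solution} with forcing $F$ if each $u(t)$ is stable with trace $F(t)$, and
\begin{equation}\label{e.edi}
\cE[u(s),u(t)]\le\cJ[u(s)]+2\int_s^t\!\int_{\partial U}\dot F\,\partial_\nu u\,dS\,d\tau\qquad\text{for all } s\le t.
\end{equation}
It \emph{starts from} a set $\Omega_0$ if $u(0)\in\cM[\Omega_0,F(0)]$.
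\end{definition}

\begin{definition}
Let $u^0$ be stable with trace $F(0)$. A \emph{scheme} on a partition $0=\tau_0<\dots<\tau_n=T$ is a sequence $u^k\in\cM[u^{k-1},F(\tau_k)]$, viewed as the function equal to $u^k$ on $[\tau_k,\tau_{k+1})$. It starts from $\Omega_0$ if $u^0\in\cM[\Omega_0,F(0)]$. A \emph{minimizing movements solution} is a limit, at every time, of schemes with initial profile $u^0$ and mesh tending to zero.
\end{definition}

Minimizing movements solutions exist for every stable $u^0$, and they are energy solutions; see \cite[Theorem 1.3]{FKP1} and \cite[Theorem A.4]{CF}.

We write $f\prec g$ if $f\le g$ and $f\not\equiv g$ on each component of $\partial U$. As in \cite{CF}, $F$ is \emph{strictly increasing} on an interval if $F(s)\prec F(t)$ there for $s<t$, and strictly decreasing in the opposite case.

\subsection{Main results}

The first result holds for every pair of energy solutions, in any dimension and geometry, with no monotonicity in time.

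\begin{theorem}\label{t.comparison}
Let $u$ and $v$ be energy solutions with forcings $F$ and $G$. If $\Omega(u(0))\subset\Omega(v(0))$ and $F(t)\prec G(t)$ for all $t$, then $u(t)\le v(t)$ for all $t$.
\end{theorem}

From it we deduce that non-uniqueness is exceptional.

\begin{theorem}\label{t.generic}
Let $\Omega_0\subset U$ have finite measure, and consider solutions and schemes starting from $\Omega_0$.
\begin{enumerate}[label=(\roman*)]
\item Every forcing $F$ has a smallest energy solution $u^-$ and a largest one $u^+$. If $u_\eta$ is any energy solution with forcing $F+\eta$, then $u_\eta(t)\to u^\pm(t)$ in $H^1(U)$ as $\eta\to0^\pm$, for every $t$.
\item Let $F_\lambda$ be forcings, indexed by $\lambda$ in an interval, with $F_\lambda(t)\prec F_{\lambda'}(t)$ for all $t$ when $\lambda<\lambda'$; for example $F+\lambda$ or $\lambda F$. For all but countably many $\lambda$ the following holds. All energy solutions with forcing $F_\lambda$ have the same one-sided limits, and they coincide except at the countably many $t\in(0,T)$ where $u(t-)\ne u(t+)$. At all other times, every sequence of schemes with mesh tending to zero converges in $H^1(U)$ to their common value.
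\end{enumerate}
\end{theorem}

For piecewise monotone forcing we obtain a complete description.

\begin{theorem}\label{t.monotone}
Let $0=t_0<\dots<t_N=T$, let $F$ be strictly monotone on each $[t_i,t_{i+1}]$, and let $u(0)$ be stable with trace $F(0)$. Then $u$ is an energy solution if and only if for each $i<N$ there is $v_i\in\cM[u(t_i),F(t_i)]$ such that
\begin{equation}\label{e.class}
u(t)\in\cM[v_i,F(t)]\qquad\text{for all } t\in(t_i,t_{i+1}].
\end{equation}
One can take $v_i=u(t_i+)$. If $u(0)$ is strictly stable, every energy solution becomes a minimizing movements solution after redefinition at $t_1,\dots,t_{N-1}$.
\end{theorem}

Thus, for strictly stable initial data, the description of branching in \cite[Theorem 1.4]{CF} and the regularity estimate \cite[Corollary 1.5]{CF} apply to all energy solutions.

One would like the same picture for every forcing: a solution which never has the option to jump should be unique, and every energy solution should come from minimizing movements. Both statements are false.

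\begin{theorem}\label{t.example}
Let $d=2$ and $1+\mu_+>2(1-\mu_-)$. There are a smooth connected domain $U$ with compact complement, a positive forcing $F\in C^\infty([0,T])$ independent of $x$, and three energy solutions $u^\downarrow\le\hat u\le u^\uparrow$ with the same initial value, such that:
\begin{enumerate}[label=(\roman*)]
\item all three are continuous in time, and at every time they are strictly stable with $C^2$ free boundaries;
\item $u^\downarrow$ and $u^\uparrow$ are minimizing movements solutions, and $u^\downarrow(t)\ne u^\uparrow(t)$ for every $t>0$;
\item at every $t>0$, $\hat u$ differs from every minimizing movements solution with that initial value.
\end{enumerate}
\end{theorem}

So the exceptional parameters in Theorem \ref{t.generic} cannot be removed by excluding jumps. The forcing in the example crosses the level $F(0)$ infinitely often. Proposition \ref{p.onesided} shows that, for forcing independent of $x$, such oscillation is necessary for branching without jumps.

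The obstacle to a uniqueness theory for energy solutions is the work term in \eqref{e.edi}, which depends on the solution. We avoid comparing the work terms of two solutions. Instead we show that each short step of one solution is almost minimal among competitors lying between its endpoints. By submodularity these inequalities telescope along the running maximum or minimum of the solution. The outcome, Proposition \ref{p.step}, bounds an energy solution by a single minimization step with constant forcing.

\subsection{Literature}

The capillary model behind this problem is due to DeSimone, Grunewald and Otto \cite{DGO} and was analyzed by Alberti and DeSimone \cite{AD}. For the general theory of rate-independent systems see \cite{MRbook}. Feldman, Kim and Po\v{z}\'ar introduced the Dirichlet-driven version in \cite{FKP1} and asked whether every energy solution is a minimizing movements solution. Theorem \ref{t.example} gives a negative answer in their setting, while Theorems \ref{t.generic} and \ref{t.monotone} give positive answers, up to values at jumps, under the hypotheses stated there. In \cite{FKP2} the same authors proved a comparison principle for viscosity solutions with star-shaped data and piecewise monotone forcing. They also remarked that it was unclear whether energy solutions respect monotonicity of the forcing. The closest work to ours is \cite{CF}, from which we take the max--min arguments for a single minimization step.

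Generic uniqueness of stationary Alt--Caffarelli minimizers along increasing families of data was proved by Fern\'andez-Real and Yu \cite{FRY}, and we pass from ordering to generic uniqueness in the same way. Melchionna \cite{Mel} constructs an ordered pair of energetic solutions for a class of rate-independent systems, whereas uniqueness requires that every pair be ordered. Rossi and Savar\'e \cite{RS} characterize energetic solutions under monotone loading when the state is a real number. Mielke and Rindler \cite{MR} showed that energetic solutions are limits of approximate minimizing movements. Lemma \ref{l.almost} is in that spirit; we restrict the competitors so that the total error tends to zero. Theorem \ref{t.comparison} and Lemma \ref{l.return} are counterparts of the no-passing rule \cite{Mid} and of return point memory \cite{Sethna} in physics.

Oscillations accumulating at the initial time are a known source of non-uniqueness for the Skorokhod problem, by an example of Mandelbaum (see \cite{Bass}), and for Coulomb friction \cite{Ballard}. We borrow that idea in Theorem \ref{t.example}.

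\subsection{Open questions and challenges}

We prove no regularity of the contact line for general forcing. We do not know whether the $C^{1,\beta}$ estimate of \cite{CF} can be made independent of the number of monotonicity changes. The restrictions on $d$ and $\mu_\pm$ in Theorem \ref{t.example} come from the explicit radial profile which we perturb, and we expect that they can be removed. Our arguments depend on the ordering of boundary data and do not cover a volume constraint.

\section{Preliminaries}

\begin{assumption}\label{a.main}
The open set $U\subsetneq\R^d$ is $C^2$ and has compact boundary. Every forcing lies in $\mathrm{BV}([0,T];H^{1/2}(\partial U))\cap C([0,T];H^{1/2}(\partial U)\cap C(\partial U))$. All forcings and boundary data are bounded below by some $f_{\min}>0$.
\end{assumption}

The time integral in \eqref{e.edi} is a Stieltjes integral. Using $t+\Var(F;[0,t])$ as a new time variable, we may assume that $F$ is Lipschitz with values in $H^{1/2}(\partial U)$. Outside Section \ref{s.example}, inclusions of sets are understood up to null sets. Set
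\[
\cJ_\pm[v]=\cD[v]+\sigma_\pm^2|\Omega(v)|,\qquad Q_A=\sigma_-^2\one_A+\sigma_+^2\one_{U\setminus A}.
\]
Then
\begin{equation}\label{e.weight}
\cE[A,v]=\cD[v]+\int_{\Omega(v)}Q_A+\mu_-|A|.
\end{equation}
In particular $\cE[A,\cdot]$ differs by a constant from $\cJ_+$ on profiles with $\Omega(v)\supset A$, and from $\cJ_-$ on profiles with $\Omega(v)\subset A$. Minimizers exist by the direct method. The triangle inequality for $\Diss$ shows that
\begin{equation}\label{e.triangle}
v\in\cM[A,f]\quad\Longrightarrow\quad v\in\cM[v,f]\subset\cM[A,f].
\end{equation}

\begin{lemma}\label{l.basic}
Let $u\in\cM[A,f]$.
\begin{enumerate}[label=(\roman*)]
\item The function $u$ is non-negative, continuous in $U$ and harmonic in $\Omega(u)$, and $\cJ[u]\le C(1+\|f\|_{H^{1/2}}^2)$. If $x\in\partial\Omega(u)$ and $B_r(x)\subset U$, then $\sup_{B_r(x)}u\ge c(d,\mu_-)r$.
\item For some small $\delta=\delta(U,\mu_+,f_{\min})>0$, the collar $\omega=\{x\in U:\dist(x,\partial U)<\delta\}$ lies in $\Omega(u)$. Each component of $\Omega(u)$ contains a component of $\omega$.
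\item Let $x\in U\cap\partial\Omega(u)$, and let $\varphi$ be $C^2$ with $\varphi(x)=0$ and $\nabla\varphi(x)\neq0$. If $\varphi_+\ge u$ near $x$, then $|\nabla\varphi(x)|\ge\sigma_-$, and $|\nabla\varphi(x)|\ge\sigma_+$ when $x\notin\overline A$. If $\varphi_+\le u$ near $x$, then $|\nabla\varphi(x)|\le\sigma_+$, and $|\nabla\varphi(x)|\le\sigma_-$ when $x$ is interior to $A$.
\item Suppose $B_r(z)\cap U=\emptyset$. Let $\Phi$ be harmonic in $B_{r'}(z)\setminus\overline{B_r(z)}$, equal to $f_{\min}$ on the inner sphere and to $0$ on the outer one. If $|\nabla\Phi|>\sigma_+$ in this annulus, then $u\ge\Phi$ in $U\cap B_{r'}(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) see \cite[Lemmas 2.2 and 2.3]{CF}. Part (iii) is the viscosity form of the stability condition \cite[Theorem 1.4]{FKP1}, together with \cite[Proposition 7.1]{Vel}, which applies because $u$ locally minimizes $\cJ_+$ or $\cJ_-$ away from $\partial A$.

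Part (iv) is the barrier argument of \cite[Lemma 2.3]{CF}. Let $\zeta=(\Phi-u)_+\in H^1_0(U\cap B_{r'}(z))$ and $Z=\{u=0\}\cap U\cap B_{r'}(z)$. Since $\Phi$ is harmonic, $\cD[u]-\cD[u+\zeta]=\cD[\zeta]\ge\int_Z|\nabla\Phi|^2$. Stability bounds the left side by $\sigma_+^2|Z|$. Hence $|Z|=0$ and $\zeta=0$.
\end{proof}

For $g\in H^{1/2}(\partial U)$, let $\cL g$ be the harmonic extension of $g$ to $\omega$ with zero values on $\partial\omega\cap U$, multiplied by a fixed smooth cutoff which equals $1$ near $\partial U$ and $0$ near $\partial\omega\cap U$. Then $\cL g$ vanishes outside $\omega$, and for stable $u$
\begin{equation}\label{e.lift}
\|\cL g\|_{H^1(U)}+\|\Delta\cL g\|_{L^2(U)}\le C\|g\|_{H^{1/2}},\qquad
\int_{\partial U}g\,\partial_\nu u=\int_U\nabla u\cdot\nabla\cL g.
\end{equation}
By \eqref{e.weight}, adding $\cL g$ to a profile $v$ with $\Omega(v)\supset\omega$ cannot increase $\cE[A,v]-\cD[v]$.

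The next lemma is a variant of \cite[Lemma 3.3]{CF} in which the set varies as well as the datum.

\begin{lemma}\label{l.lattice}
Let $A\subset A'$, $f\le f'$, $v\in\cM[A,f]$ and $v'\in\cM[A',f']$. Then $v\wedge v'\in\cM[A,f]$ and $v\vee v'\in\cM[A',f']$. If $f\prec f'$, then $v\le v'$.
\end{lemma}

\begin{proof}
Since $Q_A\ge Q_{A'}$, formula \eqref{e.weight} gives
\[
\cE[A,v\wedge v']+\cE[A',v\vee v']\le\cE[A,v]+\cE[A',v'],
\]
which proves the first claim. Suppose $v>v'$ at a point of a component $V$ of $\Omega(v)$. The function $v\vee v'-v\ge0$ is harmonic in $V$ and vanishes at that point, so $v\ge v'$ in $V$. By Lemma \ref{l.basic}(ii), $f\ge f'$ on a component of $\partial U$, which rules out $f\prec f'$.
\end{proof}

\begin{lemma}\label{l.closed}
For stable $u,v$ with traces $f,g$ in a bounded subset of $H^{1/2}(\partial U)$,
\begin{equation}\label{e.cont}
\|u-v\|_{H^1}\le C\big(|\Omega(u)\triangle\Omega(v)|^{1/2}+\|f-g\|_{H^{1/2}}\big).
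\end{equation}
Suppose $v_n\in\cM[A_n,f_n]$, $f_n\to f$ in $H^{1/2}$, and $A_n\to A$, $\Omega(v_n)\to B$ in measure. Then $v_n$ converges in $H^1$ to some $v\in\cM[A,f]$, and $\Omega(v)=B$.
\end{lemma}

\begin{proof}
Let $\Pi f$ minimize $\cD$ among functions with trace $f$ that vanish a.e.\ outside $\Omega(u)\cup\Omega(v)$. The map $\Pi$ is linear and $\cD[\Pi f]\le\cD[\cL f]$. Orthogonality and stability give
\[
\cD[u-\Pi f]=\cD[u]-\cD[\Pi f]\le\sigma_+^2|\Omega(v)\setminus\Omega(u)|,
\]
and similarly for $v$. This bounds $\cD[u-v]$. Since $u-v$ vanishes outside a set of bounded measure, the Poincar\'e inequality gives \eqref{e.cont}.

By \eqref{e.cont}, $v_n$ converges in $H^1$ to some $v$ with $\Omega(v)\subset B$. Take $v'\in\cM[A,f]$ and compare $v_n$ with $v'+\cL(f_n-f)$. In the limit,
\[
\cD[v]+\int_BQ_A\le\cD[v']+\int_{\Omega(v')}Q_A.
\]
As $Q_A>0$, it follows that $v\in\cM[A,f]$ and $|B\setminus\Omega(v)|=0$.
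\end{proof}

These two lemmas show that $\cM[A,f]$ has a least element $\cM^{\min}[A,f]$ and a greatest element $\cM^{\max}[A,f]$, as in \cite[Lemma 3.2]{CF}. They also give the following known facts about jumps.

\begin{lemma}\label{l.limits}
If $u$ is an energy solution, then $\one_{\Omega(u)}\in\mathrm{BV}([0,T];L^1)$. The limits $u(t\pm)$ exist in $H^1$, together with the convergence in measure of the wet sets, and they are stable. Moreover
\[
u(t)\in\cM[u(t-),F(t)],\qquad u(t+)\in\cM[u(t),F(t)].
\]
If $u(t-)=u(t+)$, then $u$ is continuous at $t$. Replacing $u(t)$ by $u(t+)$ gives an energy solution on $[t,T]$.
\end{lemma}

\begin{proof}
Summing \eqref{e.edi} over a partition gives the BV bound, and Lemma \ref{l.closed} gives the limits. Passing to the limit in \eqref{e.edi} gives the last claim, as well as $\cE[u(t-),u(t)]\le\cJ[u(t-)]$ and $\cE[u(t),u(t+)]\le\cJ[u(t)]$. By stability the right sides are the minimum values. If $u(t-)=u(t+)$, adding the two inequalities shows that both dissipation terms vanish.
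\end{proof}

\section{Energy solutions for general forcing}

We begin by extracting from \eqref{e.edi} a minimality property which no longer mentions the work term.

\begin{lemma}\label{l.almost}
Let $u$ be an energy solution and $s<t$. Suppose $v\in H^1(U)$ has trace $F(t)$ and $u(s)\wedge u(t)\le v\le u(s)\vee u(t)$. Then
\[
\cE[u(s),u(t)]\le\cE[u(s),v]+\err(s,t),
\]
where
\[
\err(s,t)=C\sup_{\tau\in[s,t]}\|u(\tau)-u(t)\|_{H^1}\int_s^t\|\dot F\|_{H^{1/2}}\,d\tau.
\]
The sum of $\err$ over the intervals of a partition tends to zero with the mesh.
\end{lemma}

\begin{proof}
Let $h=\cL(F(t)-F(s))$. Since $v>0$ in $\omega$, the stability of $u(s)$ gives
\[
\cJ[u(s)]\le\cE[u(s),v-h]\le\cE[u(s),v]-2\int_U\nabla v\cdot\nabla h+\cD[h].
\]
Combining this with \eqref{e.edi} and \eqref{e.lift},
\begin{align*}
\cE[u(s),u(t)]-\cE[u(s),v]&\le2\int_s^t\!\int_U\nabla(u(\tau)-u(t))\cdot\nabla\cL\dot F(\tau)\,dx\,d\tau\\
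&\qquad+2\int_U\nabla(u(t)-v)\cdot\nabla h+\cD[h].
\end{align*}
The first term is bounded as claimed. The second equals $-2\int_U(u(t)-v)\Delta h$, because $u(t)-v\in H^1_0(U)$, and we use $|u(t)-v|\le|u(t)-u(s)|$. For the third, the trace theorem gives $\|F(t)-F(s)\|_{H^{1/2}}\le C\|u(t)-u(s)\|_{H^1}$.

By Lemma \ref{l.limits}, $u$ is bounded in $H^1$ and continuous off a countable set of times. The last claim follows by dominated convergence.
\end{proof}

In the next statement $W$ is either $U$ or $U'=\{x\in U:\dist(x,\partial U)>\delta/2\}$, and $\cM_W$ refers to the minimization problem in $W$. The results of the previous section apply in $U'$, and stable profiles restrict to stable profiles there.

\begin{proposition}\label{p.step}
Let $u$ be an energy solution, $s<t$, and $g$ a boundary datum on $\partial W$. Write $\Var[s,t]$ for the variation of $\one_{\Omega(u)}$ in $L^1$ over $[s,t]$.
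\begin{enumerate}[label=(\alph*)]
\item Suppose $u(\tau)\le g$ on $\partial W$ for all $\tau\in[s,t]$. For each $w\in\cM_W[u(s),g]$ with $w\ge u(s)$, there is $\psi\in\cM_W[u(s),g]$ with $\psi\ge w\vee u(t)$ and $|\Omega(\psi)\setminus\Omega(w)|\le\Var[s,t]$. In particular
\[
u(t)\le\cM^{\max}_W[u(s),g]\quad\text{in } W.
\]
\item Suppose $u(\tau)\ge g$ on $\partial W$ for all $\tau\in[s,t]$. For each $w\in\cM_W[u(s),g]$ with $w\le u(s)$, there is $\psi\in\cM_W[u(s),g]$ with $\psi\le w\wedge u(t)$ and $|\Omega(w)\setminus\Omega(\psi)|\le\Var[s,t]$. In particular
\[
u(t)\ge\cM^{\min}_W[u(s),g]\quad\text{in } W.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take a partition $s=\tau_0<\dots<\tau_n=t$ and write $u_k=u(\tau_k)$. In $W$ define $\psi_0=w$ and $\psi_k=\psi_{k-1}\vee u_k$. Each $\psi_k$ has trace $g$ and satisfies $\psi_k\ge u_k$.

Let $v=u_k\wedge\psi_{k-1}$ in $W$ and $v=u_k$ in $U\setminus W$. Then $v\in H^1(U)$ has trace $F(\tau_k)$, and $u_{k-1}\wedge u_k\le v\le u_k$. The set $\Omega(u_k)\setminus\Omega(v)$ is disjoint from $\Omega(u_{k-1})$, so $Q_{\Omega(u_{k-1})}=\sigma_+^2$ on it. The max--min identity for $\cJ_+$ and Lemma \ref{l.almost} therefore give
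\begin{align*}
\cJ_+[\psi_k]-\cJ_+[\psi_{k-1}]&=\cJ_+[u_k]-\cJ_+[v]\\
&=\cE[u_{k-1},u_k]-\cE[u_{k-1},v]\le\err(\tau_{k-1},\tau_k),
\end{align*}
where $\cJ_+$ is computed in $W$. Sum over $k$. Since $\psi_n\ge w\ge u(s)$, we obtain, in $W$,
\[
\cE[u(s),\psi_n]\le\cE[u(s),w]+\sum_k\err(\tau_{k-1},\tau_k).
\]
Also $\Omega(\psi_n)\setminus\Omega(w)\subset\bigcup_k\big(\Omega(u_k)\setminus\Omega(u_{k-1})\big)$, which has measure at most $\Var[s,t]$.

Along nested partitions with mesh tending to zero, the functions $\psi_n$ form a monotone minimizing sequence. They converge a.e.\ and weakly in $H^1$ to some $\psi\in\cM_W[u(s),g]$. Both terms of $\cJ_+$ are lower semicontinuous and their sum converges, so $|\Omega(\psi_n)|\to|\Omega(\psi)|$. Thus $\psi$ has the stated properties. For the last claim take $w=\cM_W^{\max}[u(s),g]$, which lies above $u(s)$ by Lemma \ref{l.lattice}.

(b) Use $\psi_k=\psi_{k-1}\wedge u_k$ and $v=u_k\vee\psi_{k-1}$ in $W$. Now $u_k\le v\le u_{k-1}\vee u_k$, and $\Omega(v)\setminus\Omega(u_k)$ is contained in $\Omega(u_{k-1})$, where the weight is $\sigma_-^2$. The same argument applies with $\cJ_-$ in place of $\cJ_+$.
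\end{proof}

\subsection{Comparison and generic uniqueness}

\begin{proof}[Proof of Theorem \ref{t.comparison}]
Lemma \ref{l.lattice} gives $u(0)\le v(0)$. Let $s$ be the supremum of the times $t$ such that $u\le v$ on $[0,t]$. If $s>0$, then $u(s-)\le v(s-)$, so Lemmas \ref{l.limits} and \ref{l.lattice} give $u(s)\le v(s)$. Suppose $s<T$. The same lemmas give $u(s+)\le v(s+)$, and we replace the values at $s$ by these limits.

The function $v(s)-u(s)\ge0$ is harmonic in $\omega$, and $F(s)\prec G(s)$. Hence $v(s)-u(s)\ge3c$ on $\partial U'$ for some $c>0$. Interior estimates for harmonic functions show that, for $\tau\ge s$ close to $s$,
\[
u(\tau)\le g_1:=u(s)+c<g_2:=u(s)+2c\le v(\tau)\qquad\text{on }\partial U'.
\]
For $t>s$ close to $s$, Proposition \ref{p.step} and Lemma \ref{l.lattice} give
\[
u(t)\le\cM_{U'}^{\max}[u(s),g_1]\le\cM_{U'}^{\min}[v(s),g_2]\le v(t)\qquad\text{in }U'.
\]
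The maximum principle extends the inequality to $U\setminus U'$. This contradicts the definition of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.generic}]
(i) By Lemma \ref{l.lattice} at time $0$ and Theorem \ref{t.comparison}, any solutions $u_\eta$ and $u_{\eta'}$ with $\eta<\eta'$ are ordered. So the wet sets converge monotonically as $\eta\to0^\pm$. By Lemma \ref{l.closed}, $u_\eta(t)$ converges in $H^1$ to a stable profile $u^\pm(t)$, with convergence of the wet sets, and $u^\pm(0)\in\cM[\Omega_0,F(0)]$. Inequality \eqref{e.edi} passes to the limit by \eqref{e.lift} and dominated convergence. Every solution with forcing $F$ lies between $u_{-\eta}$ and $u_\eta$, hence between $u^-$ and $u^+$. In particular $u^\pm$ do not depend on the choice of the $u_\eta$.

(ii) Put
\[
N[u]=|\Omega(u(0))|+|\Omega(u(T))|+\int_0^T|\Omega(u(t))|\,dt.
\]
If $\lambda<\lambda'$, then $u_\lambda^+\le u_{\lambda'}^-$ by Theorem \ref{t.comparison}. The open intervals $(N[u_\lambda^-],N[u_\lambda^+])$ are therefore disjoint, and all but countably many are empty. For those $\lambda$, \eqref{e.cont} gives $u_\lambda^-(t)=u_\lambda^+(t)$ for $t=0$, $t=T$ and almost every $t$. All solutions then have the same one-sided limits. By Lemma \ref{l.limits} they coincide wherever these limits agree.

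It remains to treat schemes. Write $F=F_\lambda$ and fix a small $\eta>0$. Suppose the mesh is so small that each $F(\cdot,x)$ oscillates by at most $\eta/2$ on every interval of the partition. If $u^{k-1}\le u_\eta(\tau_{k-1})$, then Proposition \ref{p.step} and Lemma \ref{l.lattice} give
\[
u_\eta(t)\ge\cM^{\min}[u_\eta(\tau_{k-1}),F(\tau_k)+\eta/2]\ge u^k\qquad\text{for } t\in[\tau_{k-1},\tau_{k+1}]\cap[0,T].
\]
The induction starts at $k=0$ with $\tau_{-1}=0$ and $u^{-1}=u^0\le u_\eta(0)$. So the scheme lies below $u_\eta$ at all times, and likewise above $u_{-\eta}$. Whenever $u^-(t)=u^+(t)$, the wet sets of the schemes at time $t$ thus converge in measure, and \eqref{e.cont} finishes the proof.
\end{proof}

\subsection{Piecewise monotone and one-sided forcing}

\begin{lemma}\label{l.return}
Let $u$ be an energy solution and $s<t$. Suppose that $F(\tau)\le F(t)$ for $\tau\in[s,t]$ and $\Omega(u(s))\subset\Omega(u(t))$, or that both relations are reversed. Then $u(t)\in\cM[u(s),F(t)]$.
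\end{lemma}

\begin{proof}
In the first case $u(t)\le w:=\cM^{\max}[u(s),F(t)]$ by Proposition \ref{p.step}. Since $u(t)\in\cM[u(t),F(t)]$, Lemma \ref{l.lattice} gives $u(t)=w\wedge u(t)\in\cM[u(s),F(t)]$. The second case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.monotone}]
Let $u$ be an energy solution. Put $s=t_i$ and replace $u(s)$ by $v_i=u(s+)$, which lies in $\cM[u(t_i),F(t_i)]$. Suppose $F$ increases on $[t_i,t_{i+1}]$; the decreasing case is symmetric.

Let $s<s'<t\le t_{i+1}$. Apply Proposition \ref{p.step}(b) on $[s,s']$ with $g=F(s)$ and $w=v_i$. We get a stable $\psi\le u(s')$ with trace $F(s)$ and $|\Omega(v_i)\setminus\Omega(\psi)|\le\Var[s,s']$. Since $F(s)\prec F(s')$, Lemma \ref{l.lattice} and Proposition \ref{p.step}(b) on $[s',t]$ give
\[
\psi\le\cM^{\min}[u(s'),F(s')]\le u(t).
\]
Hence $|\Omega(v_i)\setminus\Omega(u(t))|\le\Var[s,s']$. By right continuity at $s$, this tends to zero as $s'\downarrow s$. Lemma \ref{l.return} now yields \eqref{e.class}.

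For the remaining claims we use \cite[Theorem 1.4]{CF}: if the initial value is stable and $u(t)\in\cM[u(t_i),F(t)]$ on each $(t_i,t_{i+1}]$, then $u$ is a minimizing movements solution. So if \eqref{e.class} holds, the function equal to $v_i$ at $t_i$ and to $u$ on $(t_i,t_{i+1}]$ is an energy solution on that interval. Since $\cE[u(t_i),v_i]=\cJ[u(t_i)]$, the triangle inequality for $\Diss$ joins these pieces and gives \eqref{e.edi} on $[0,T]$.

Finally, if $u(0)$ is strictly stable then $v_0=u(0)$. By \eqref{e.triangle}, $v_{i+1}\in\cM[v_i,F(t_{i+1})]$. After setting $u(t_i)=v_i$ for $0<i<N$, the quoted theorem applies on all of $[0,T]$.
\end{proof}

For forcing independent of $x$, the next result allows infinitely many monotonicity changes.

\begin{proposition}\label{p.onesided}
Let $F$ be independent of $x$, and suppose $F-F(s)$ does not change sign on $[s,t]$. Let $u$ be an energy solution which is continuous and strictly stable on $[s,t]$. Then every energy solution $u'$ with $u'(s)=u(s)$ satisfies $u'(t)=u(t)$.
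\end{proposition}

\begin{proof}
First assume $F(s)\le F\le F(t)$ on $[s,t]$. By Proposition \ref{p.step}(b), both solutions stay above $\cM^{\min}[u(s),F(s)]=u(s)$. By Lemma \ref{l.return}, $u(t)$ and $u'(t)$ both lie in $\cM[u(s),F(t)]$. We show that this set has one element. Let $w$ belong to it, and let $t'$ be the first time in $[s,t]$ with $F(t')=F(t)$. If $t'=s$, then $w=u(s)$ by strict stability. Otherwise, for $s<\tau<t'$,
\[
u(\tau)\le\cM^{\max}\big[u(s),\max_{[s,\tau]}F\big]\le w.
\]
So $u(s)\le u(t')\le w$ by continuity. Lemma \ref{l.lattice} gives $w=w\vee u(t')\in\cM[u(t'),F(t')]$, that is, $w=u(t')$. The case $F(s)\ge F\ge F(t)$ is symmetric.

In general, say $F\ge F(s)$. Put $\tau_0=s$. Let $\tau_{j+1}$ be the last time at which $F$ attains its maximum over $[\tau_j,t]$ if $j$ is even, and its minimum if $j$ is odd. On $[\tau_j,t]$ the forcing lies between $F(\tau_j)$ and $F(\tau_{j+1})$. The first case gives $u'(\tau_j)=u(\tau_j)$ for all $j$. At $\tau_\infty=\lim\tau_j$ the solutions agree by Lemma \ref{l.limits} and strict stability. Since $F$ is constant on $[\tau_\infty,t]$, the first case applies once more.
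\end{proof}

\section{Branching without jumps}\label{s.example}

In this section $d=2$ and $\sigma_+^2>2\sigma_-^2$. We build a droplet with a dry hole, whose inner contact line is about to recede and whose outer contact line is about to advance. The two lines interact through a narrow channel, and the motion of either one pushes the other into the interior of the pinning interval. A suitable oscillating forcing is then compatible with moving either line while the other stays pinned.

\subsection{A family of profiles}

Let $K_0=\{1\le|x|\le2\}$. For small $\ep>0$, let $K_\ep\subset K_0$ be a smooth closed topological disk containing $K_0\setminus\{x_1>0,\ |x_2|<\ep\}$. Put $U_\ep=\R^2\setminus K_\ep$ for $\ep\ge0$. Fix $\alpha\in(0,1)$, and let $X=C^{2,\alpha}(S^1)$ and $Y=C^{1,\alpha}(S^1)$. For $p,q\in X$ with $0<p<1$ and $q>2$, set
\[
\Omega_{p,q}=\{x\in U_\ep: p(x/|x|)<|x|<q(x/|x|)\}.
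\]
This set is connected when $\ep>0$. Let $V_{p,q}$ be harmonic in $\Omega_{p,q}$, equal to $1$ on $\partial K_\ep$, and zero on the rest of $U_\ep$. Let $S_-(p,q)$ and $S_+(p,q)$, both in $Y$, be the values of $|\nabla V_{p,q}|$ on the inner and outer curves.

For $\ep=0$ and constants $r,R$ we have
\[
S_-(r,R)=\frac1{r\log(1/r)},\qquad S_+(r,R)=\frac1{R\log(R/2)}.
\]
The first function has a nondegenerate minimum at $r_*=1/e$. Put $F_*=\sigma_-/e$, and define $R_*>2$ by $F_*=\sigma_+R_*\log(R_*/2)$. At $(r_*,R_*)$ we then have $F_*S_\pm=\sigma_\pm$.

\begin{lemma}\label{l.family}
There are $\rho_0,c,C>0$ such that the following holds for all small $\ep>0$ and $\kappa\ge0$. There exist $F_0>0$, smooth curves $p_\rho,q_\xi\in X$ with $\rho,\xi\in[0,\rho_0]$, and a smooth function $\gamma$, with these properties.
\begin{enumerate}[label=(\roman*)]
\item As $\ep,\kappa\to0$, $(F_0,p_0,q_0)\to(F_*,r_*,R_*)$. Also $\gamma(0)=0$ and $\gamma'(0)=\kappa$, while $\partial_\rho p_\rho$, $\partial_\xi q_\xi$ and $\gamma''$ take values in $[c,C]$.
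\item There are $0<a\le\bar a$, independent of $\kappa$ and with $\bar a\to0$ as $\ep\to0$, such that
\begin{align*}
\gamma(\rho)+a\xi&\le\log\big(F_0S_-(p_\rho,q_\xi)/\sigma_-\big)\le\gamma(\rho)+\bar a\xi,\\
-\xi-\bar a\rho&\le\log\big(F_0S_+(p_\rho,q_\xi)/\sigma_+\big)\le-\xi-a\rho.
\end{align*}
\item If $|\tau|,|\tau'|,|F-F_*|\le\rho_0$, then $FS_-<\sigma_+$ and $FS_+>\sigma_-$ at $(p_\rho+\tau,q_\xi+\tau')$. The function $\tau\mapsto S_+(p_\rho-\tau,q_\xi+\tau)$ is strictly decreasing on $[0,\rho_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that $S_\pm$ are smooth on a fixed ball about $(r_*,R_*)$ in $X^2$, and converge there with all derivatives, as $\ep\to0$, to the maps for $\ep=0$.

Pull back to $D=\{r_*<|x|<R_*\}$ by a radial displacement which is affine in $(p,q)$ and is the identity near $K_0$. The pullback $\tilde V^\ep$ of $V_{p,q}$, extended by $1$ on $K_\ep$, solves $\operatorname{div}(\mathsf A\nabla\tilde V^\ep)=0$ in $D\setminus K_\ep$. The matrix $\mathsf A\in C^{1,\alpha}$ is independent of $\ep$, close to the identity, and holomorphic in $(p,q)$ on a small complex ball. So $\tilde V^\ep$ is also holomorphic in $(p,q)$.

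The difference $Z=\tilde V^\ep-\tilde V^0$ lies in $H^1_0(D)$ and vanishes on $K_\ep$. Testing both equations with $\overline Z$ gives
\[
\|Z\|_{H^1}^2\le C\int_{\partial K_0}|Z|\,|\partial_\nu\tilde V^0|\le C\ep^{1/2}\|Z\|_{H^1},
\]
because $Z$ vanishes on $\partial K_0$ outside two arcs of length $O(\ep)$. Schauder estimates give $Z\to0$ in $C^{2,\alpha}$ near $\partial D$, uniformly on the complex ball. Thus $S_\pm$ extend holomorphically and converge uniformly. Cauchy's estimates give convergence of the derivatives.

\emph{Step 2.} For $\ep=0$, $S_-$ does not depend on $q$ and $S_+$ does not depend on $p$. Let $L_*=\log(R_*/2)$. Separation of variables shows that, at $(r_*,R_*)$, the derivatives $D_pS_-$ and $D_qS_+$ are the Fourier multipliers
\[
e^2\big(|k|\coth|k|-1\big)\qquad\text{and}\qquad-\frac{|k|\coth(|k|L_*)+1}{R_*^2L_*},
\]
extended by continuity to $k=0$. Both are elliptic of order one, hence Fredholm of index zero from $X$ to $Y$. The second is invertible. The kernel of the first consists of the constants, and its range consists of the functions of mean zero.

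By Step 1, the implicit function theorem applies uniformly for small $\ep$. For $(r,q)$ in a fixed neighborhood of $(r_*,R_*)$, it gives $P(r,q)\in X$ with mean $r$ such that $S_-(P(r,q),q)$ is a constant $\Sigma(r,q)$. As $\ep\to0$, the maps $P$ and $\Sigma$ converge with their derivatives to $r$ and $1/(r\log(1/r))$. Next solve
\[
\partial_r\log\Sigma(r_0,q_0)=\kappa,\qquad\sigma_-S_+(P(r_0,q_0),q_0)=\sigma_+\Sigma(r_0,q_0).
\]
For $\ep=\kappa=0$, the point $(r_*,R_*)$ is a solution. The linearization there is invertible, since $\partial_r^2\log\Sigma=e^2$ and $D_qS_+$ is invertible. So there is a nearby solution $(r_0,q_0)$ for small $\ep$ and $\kappa$. Put
\[
F_0=\frac{\sigma_-}{\Sigma(r_0,q_0)},\qquad p_\rho=P(r_0+\rho,q_0),\qquad\gamma(\rho)=\log\frac{\Sigma(r_0+\rho,q_0)}{\Sigma(r_0,q_0)},
\]
and define $q_\xi$ by solving $F_0S_+(p_0,q_\xi)=\sigma_+e^{-\xi}$. For small fixed $\rho_0$, (i) and (iii) follow from Step 1 and the explicit formulas at $\ep=0$.

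\emph{Step 3.} The first line of (ii) is an identity when $\xi=0$, and the second when $\rho=0$. The function $\partial_\xi V_{p_\rho,q_\xi}$ is harmonic in a connected domain, positive on the outer curve, and zero on the rest of the boundary. Hopf's lemma gives $\partial_\xi S_->0$. In the same way $\partial_\rho S_+<0$. By compactness of the range of $(\rho,\xi,\kappa)$, both $\partial_\xi\log S_-$ and $-\partial_\rho\log S_+$ lie in an interval $[a,\bar a]$ with $a>0$. By Step 1 we can take $\bar a\to0$ as $\ep\to0$. Integrating gives (ii).
\end{proof}

Write $\Omega(\rho,\xi)=\Omega_{p_\rho,q_\xi}$. This set shrinks as $\rho$ grows and expands as $\xi$ grows. The next lemma controls every global minimizer of one step.

\begin{lemma}\label{l.onestep}
There is $\eta\in(0,\rho_0)$ such that the following holds for small $\ep>0$ and $\kappa\ge0$. Let $A$ be open with $\Omega(\eta,0)\subset A\subset\Omega(0,\eta)$. Let $-\gamma(\eta)\le\ell\le\eta$, $w\in\cM[A,F_0e^\ell]$ and $\rho,\xi\in[0,\eta]$.
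\begin{enumerate}[label=(\alph*)]
\item If $A\supset\Omega(\rho,\xi)$ and $\ell\ge-\gamma(\rho)-a\xi$, then $\Omega(w)\supset\Omega(\rho,\xi')$, where $\xi'=\max\{\xi,\ \ell-\bar a\rho\}$.
\item If $A\subset\Omega(\rho,\xi)$ and $\ell\le\xi+a\rho$, then $\Omega(w)\subset\Omega(\rho',\xi)$, where $\gamma(\rho')=\max\{\gamma(\rho),\ -\ell-\bar a\xi\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F_0e^\ell$.

\emph{Step 1.} We show that for any $\beta>0$, if $\eta,\ep,\kappa$ are small enough, then
\begin{equation}\label{e.local}
\{r_*+\beta<|x|<R_*-\beta\}\cap U_\ep\subset\Omega(w)\subset\{r_*-\beta<|x|<R_*+\beta\}.
\end{equation}
Consider first the problem in $U_0$ with a radial set and constant data. Its least and greatest minimizers are rotation invariant. By Lemma \ref{l.basic}(ii), each is determined by an inner radius $r\in[0,1)$ and an outer radius $R>2$, where $r=0$ means that the hole is filled.

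Take the set $A_*=\{r_*<|x|<R_*\}\cap U_0$ and the datum $F_*$. Up to a constant, the energy is
\[
\Big(\frac{2\pi F_*^2}{\log(1/r)}+\int_{r<|x|<1}Q_{A_*}\Big)+\Big(\frac{2\pi F_*^2}{\log(R/2)}+\int_{2<|x|<R}Q_{A_*}\Big).
\]
The second bracket has derivative $2\pi R(Q_{A_*}-F_*^2S_+^2)$, so its only minimum is at $R_*$. The first has derivative $2\pi r(F_*^2S_-^2-\sigma_-^2)>0$ for $r>r_*$. For $r=e^{-L}$ with $1<L\le\infty$, it exceeds its value at $r_*$ by
\[
\pi r_*^2\big[\sigma_+^2(1-e^{2-2L})-2\sigma_-^2(1-1/L)\big].
\]
This is positive because $\sigma_+^2>2\sigma_-^2$ and $e^{2L-2}\ge L$. Hence $(r_*,R_*)$ is the unique minimum. By continuity, for annuli and constant data close to $A_*$ and $F_*$, the extremal minimizers have radii within $\beta$ of $(r_*,R_*)$.

Every point of $K_0$ is within $C\ep$ of the center of a disk of radius $\ep$ in $K_\ep$. Lemma \ref{l.basic}(iv), with radii $\ep$ and $\sqrt\ep$, and the maximum principle give
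\[
F(1-C/|\log\ep|)\le w\le F\qquad\text{on } K_0\cap\overline{U_\ep}.
\]
The restriction of $w$ to $U_0$ is a minimizer for the set $A\cap U_0$ and its own trace. By Lemma \ref{l.lattice} it lies between the extremal minimizers of two nearby radial problems. This proves \eqref{e.local}. We fix $\beta$ much smaller than $\rho_0$ and $c\rho_0$.

\emph{Step 2: proof of (a).} By \eqref{e.local}, we can choose $\rho''\in[\rho,\rho_0]$ and $\tau\in[0,\rho_0]$, each as small as possible, so that $w>0$ in the region between the curves $p_{\rho''}$ and $q_\xi-\tau$. The maximum principle gives $w\ge FV_{p_{\rho''},q_\xi-\tau}$.

If $\tau>0$, then $w$ vanishes at a point of the outer curve, and this point lies in $A$. Lemma \ref{l.basic}(iii) gives $FS_+\le\sigma_-$ there, contrary to Lemma \ref{l.family}(iii). So $\tau=0$. If $\rho''>\rho$, we find in the same way a point of the inner curve where $FS_-\le\sigma_-$. This is impossible, since $\log(FS_-/\sigma_-)\ge\ell+\gamma(\rho'')+a\xi>0$. Thus $\Omega(w)\supset\Omega(\rho,\xi)$.

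Now take the largest $\xi''\in[\xi,\xi']$ with $\Omega(w)\supset\Omega(\rho,\xi'')$. If $\xi''<\xi'$, then $FV_{p_\rho,q_{\xi''}}$ touches $w$ from below at a point of the outer curve. There $\log(FS_+/\sigma_+)\ge\ell-\xi''-\bar a\rho>0$, contrary to Lemma \ref{l.basic}(iii).

\emph{Step 3: proof of (b).} By \eqref{e.local}, there is a least $\tau\in[0,\rho_0]$ with $\Omega(w)\subset\Omega_{p_\rho-\tau,q_\xi+\tau}$. If $\tau>0$, then $FV_{p_\rho-\tau,q_\xi+\tau}$ touches $w$ from above at a free boundary point outside $\overline A$, so its slope there is at least $\sigma_+$. But by Lemma \ref{l.family} its slope is less than $\sigma_+$ on the inner curve. On the outer curve it is less than $FS_+(p_\rho,q_\xi)\le\sigma_+e^{\ell-\xi-a\rho}\le\sigma_+$. So $\tau=0$.

Finally take the largest $\rho''\in[\rho,\rho']$ with $\Omega(w)\subset\Omega(\rho'',\xi)$. If $\rho''<\rho'$, then $FV_{p_{\rho''},q_\xi}$ touches $w$ from above at a free boundary point on the inner curve. There $\log(FS_-/\sigma_-)\le\ell+\gamma(\rho'')+\bar a\xi<0$, contrary to Lemma \ref{l.basic}(iii).
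\end{proof}

\subsection{Two minimizing movements solutions}

For a small $b>0$, take the smooth forcing
\[
F(t)=F_0e^{\ell(t)},\qquad\ell(t)=e^{-1/t}\big(1-b+\sin(2\pi/t)\big),\qquad\ell(0)=0.
\]
Let $M(t)=\max_{[0,t]}\ell$ and $m(t)=\max_{[0,t]}(-\ell)$. Then
\[
e^{-1-1/t}\le M(t)\le2e^{-1/t},\qquad be^{-1-1/t}\le m(t)\le be^{-1/t}.
\]
Suppose that
\begin{equation}\label{e.param}
b\le a/e\qquad\text{and}\qquad\kappa\le ab/(4e).
\end{equation}
Since $\gamma(\rho)\le\kappa\rho+C\rho^2$, for small $T$ we have $-\gamma(\eta)\le\ell\le\eta$ and
\begin{equation}\label{e.lock}
m\le aM,\qquad M\le a\gamma^{-1}(m)\qquad\text{on }[0,T].
\end{equation}
Define $u^\uparrow(t)$ and $u^\downarrow(t)$ to be the profiles $F(t)V_{p,q}$ with wet sets
\[
\Omega(0,M(t))\qquad\text{and}\qquad\Omega(\gamma^{-1}(m(t)),0),
\]
respectively. They are continuous in time, agree at $t=0$, and differ for all $t>0$.

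\begin{proposition}\label{p.two}
Under \eqref{e.param}, $u^\uparrow$ and $u^\downarrow$ are strictly stable at every time, and both are minimizing movements solutions.
\end{proposition}

\begin{proof}
Let $A=\Omega(\rho,\xi)$ be either of the two wet sets at time $t$. By \eqref{e.lock}, both parts of Lemma \ref{l.onestep} apply. So every element of $\cM[A,F(t)]$ has wet set $A$, which proves strict stability.

Consider any scheme with $u^0=u^\uparrow(0)$. Write $\ell_k=\ell(\tau_k)$, $M_k=\max_{j\le k}\ell_j$ and $m_k=\max_{j\le k}(-\ell_j)$. Apply Lemma \ref{l.onestep}(a) with $(\rho,\xi)=(\gamma^{-1}(m_k),0)$ and part (b) with $(0,M_k)$. By induction,
\begin{equation}\label{e.apriori}
\Omega(\gamma^{-1}(m_k),0)\subset\Omega(u^k)\subset\Omega(0,M_k).
\end{equation}

Choose a partition with $\ell(\tau_1)=M(\tau_1)$ which contains the finitely many critical points of $\ell$ in $[\tau_1,T]$. Such partitions can be arbitrarily fine, and they satisfy $M_k=M(\tau_k)$. If $\ell_k<0$, then $M_k=M_{k-1}$, so \eqref{e.lock} gives $\ell_k\ge-aM_{k-1}$ for every $k\ge1$. Lemma \ref{l.onestep}(a) with $(0,M_{k-1})$ and \eqref{e.apriori} show inductively that $u^k=u^\uparrow(\tau_k)$.

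If instead we require $\ell(\tau_1)=-m(\tau_1)$, then $m_k=m(\tau_k)$ and $\ell_k\le a\gamma^{-1}(m_{k-1})$. Part (b) with $(\gamma^{-1}(m_{k-1}),0)$ then gives $u^k=u^\downarrow(\tau_k)$. By continuity in time, these schemes converge to $u^\uparrow$ and $u^\downarrow$.
\end{proof}

\subsection{An energy solution which no scheme can reach}

\begin{proof}[Proof of Theorem \ref{t.example}]
We use two droplets of the above type, indexed by $1$ and $2$. Fix a small $\ep_2$, and then $\ep_1$ so small that $4\bar a_1\le a_2$. Put
\[
b=a_1/e,\qquad\kappa_1=0,\qquad\kappa_2=a_2b/(4e).
\]
Then \eqref{e.param} holds for both droplets. The scaling $u\mapsto\lambda u(\cdot/\lambda)$ preserves the problem, and we apply it to the second droplet so that both have the same $F_0$. Let $U$ be the complement of the two obstacles, placed far apart.

Stable profiles are bounded by $\max F$. By the nondegeneracy in Lemma \ref{l.basic}(i), their free boundaries, and hence their wet sets, stay within a fixed distance of the obstacles. This holds with one obstacle or with two. If the obstacles are far enough apart, each minimization problem in $U$ therefore splits into the two separate problems. We write profiles as pairs and set
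\[
u^\uparrow=(u_1^\uparrow,u_2^\uparrow),\qquad u^\downarrow=(u_1^\downarrow,u_2^\downarrow),\qquad\hat u=(u_1^\uparrow,u_2^\downarrow).
\]
The partitions in Proposition \ref{p.two} depend only on $\ell$, so $u^\uparrow$ and $u^\downarrow$ are minimizing movements solutions. Since \eqref{e.edi} is additive, $\hat u$ is an energy solution. This proves (i) and (ii).

For (iii), let $\Lambda=\max\{1/(2\bar a_1),\ 2\bar a_2/\kappa_2\}$. Since $\gamma_1(\rho)\le C\rho^2$, we can decrease $T$ so that
\begin{equation}\label{e.fold}
\Lambda y\le a_1\gamma_1^{-1}(y/2)\qquad\text{for }0\le y\le m(T).
\end{equation}
We claim that every scheme $(u_1^k,u_2^k)$ satisfies at least one of the following at each step.
\begin{itemize}
\item[(I$_k$)] $m_k\le2\bar a_1M_k$, and $\Omega(u_2^k)\supset\Omega_2(\rho,M_k/2)$ for some $\rho\in[0,\eta]$ with $2\bar a_2\rho\le M_k$.
\item[(II$_k$)] $M_k\le\Lambda m_k$, and $\Omega(u_1^k)\subset\Omega_1(\gamma_1^{-1}(m_k/2),\xi)$ for some $\xi\in[0,\eta]$ with $2\bar a_1\xi\le m_k$.
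\end{itemize}
Both hold for $k=0$. Below, (a) and (b) refer to Lemma \ref{l.onestep}.

Assume (I$_{k-1}$). If $\ell_k\ge-2\bar a_1M_{k-1}$, then $\ell_k\ge-a_2M_{k-1}/2$. So (a) applies to droplet $2$ with $(\rho,M_{k-1}/2)$. It gives
\[
\xi'=\max\{M_{k-1}/2,\ \ell_k-\bar a_2\rho\}\ge M_k/2,
\]
and (I$_k$) follows. Otherwise $m_k=-\ell_k>2\bar a_1M_k$ and $M_k=M_{k-1}$. By \eqref{e.apriori}, (b) applies to droplet $1$ with $(0,M_k)$. It gives $\gamma_1(\rho')=m_k-\bar a_1M_k\ge m_k/2$, so (II$_k$) holds with $\xi=M_k$.

Assume (II$_{k-1}$). If $\ell_k\le\Lambda m_{k-1}$, then by \eqref{e.fold}, (b) applies to droplet $1$ with $(\gamma_1^{-1}(m_{k-1}/2),\xi)$. It gives
\[
\gamma_1(\rho')=\max\{m_{k-1}/2,\ -\ell_k-\bar a_1\xi\}\ge m_k/2,
\]
and (II$_k$) follows. Otherwise $M_k=\ell_k>\Lambda m_k$ and $m_k=m_{k-1}$. Put $\rho=\gamma_2^{-1}(m_k)$. By convexity $\rho\le m_k/\kappa_2$, so $2\bar a_2\rho\le M_k$. By \eqref{e.apriori}, (a) applies to droplet $2$ with $(\rho,0)$. It gives $\xi'=M_k-\bar a_2\rho\ge M_k/2$, so (I$_k$) holds. This proves the claim.

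Fix $t>0$ and let the mesh tend to zero. At the step containing $t$, we have $M_k\to M(t)>0$ and $m_k\to m(t)>0$. One alternative holds along a subsequence. In case (I), the maximum principle bounds $u_2^k$ from below by the harmonic profile on $\Omega_2(\eta,M_k/2)$, so the limit is positive on $\Omega_2(\eta,M(t)/2)$. In case (II), the first component of the limit vanishes inside the curve $p_\rho$ with $\rho=\gamma_1^{-1}(m(t)/2)>0$.

Thus in every minimizing movements solution, by time $t$, either the outer line of droplet $2$ has advanced or the inner line of droplet $1$ has receded. In $\hat u$ neither has moved.
\end{proof}

\end{document}
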